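\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
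\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The isomorphism problem for derived Picard groups]
{The isomorphism problem for derived Picard groups of graded surfaces with stops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E35, 18G80, 53D37, 57K20}
\keywords{Derived Picard group, gentle algebra, partially wrapped Fukaya
category, line field, framed mapping class group}

\begin{document}

\begin{abstract}
We study when the partially wrapped Fukaya categories of two graded surfaces
with stops $(S,M,\eta)$ have isomorphic derived Picard groups. In genus at
least two, we prove that the abstract group determines $(S,\eta)$. Chang and
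Wu obtained this conclusion with the shift distinguished. In genus at least
three, we solve the isomorphism problem: a complete invariant consists of
$(S,\eta)$ and an explicit reduction of the stop numbers modulo the boundary
winding numbers. The main tool is a computation of the rational abelianization
of the stabilizer of a line field.

We also classify the groups with the shift distinguished in genus at least
three, and find exactly when they determine the category. Finally, we show
that the Chang--Wu bound of four for the fibres of the integral derived Picard
representation is attained in every genus at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The partially wrapped Fukaya categories of \cite{HKK} give geometric models
for the perfect derived categories of homologically smooth graded gentle
algebras \cite{HKK,LP}. Their equivalence problem is solved. Two of them are
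equivalent exactly when the graded surfaces with stops are isomorphic
\cite{APS,JSW,Opper}, and this can be tested numerically \cite{LP}. Their
symmetries are also known: Opper \cite{Opper} described the derived Picard
group as a split extension of the graded mapping class group.

Chang and Wu \cite{CW} asked what this group remembers. In genus at least two,
they recovered the genus and the number of boundary components from the
abstract group, and the line field from the group together with the shift.
They also found families with different stops and isomorphic groups. For
closed surfaces, Wu and Zhang \cite{WZ} recovered the genus. These results
leave the following problem open.

\textbf{When do two graded surfaces with stops have isomorphic derived Picard
groups?}

We work over an algebraically closed field $\kk$ of characteristic zero. A
graded surface with stops $\bS=(S,M,\eta)$ consists of a compact connected
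oriented surface $S$ with boundary components $B_1,\dots,B_b$, where $b\geq1$,
a finite set $M\subset\partial S$ meeting every $B_i$, and a line field
$\eta$. \emph{The genus $g$ of $S$ is always at least two.} We write
\[
 m_i=|M\cap B_i|,\qquad w_i=\omega_\eta(B_i),\qquad
 D(\bS)=\DPic\bigl(\mathcal W(\bS)\bigr),
\]
where $\omega_\eta$ is the winding number and $\mathcal W(\bS)$ is the
partially wrapped Fukaya category, which is smooth and proper. We call $\eta$
\emph{orientable} if it is spanned by a vector field. Isomorphisms of graded
surfaces preserve orientation.

Our first result removes the hypothesis on the shift from
\cite[Theorem~B(ii)]{CW}.

\begin{theoremA}[Theorem~\ref{thm:reconstruction}]
If $D(\bS)\simeq D(\bS')$ as abstract groups, then
$(S,\eta)\simeq(S',\eta')$.
\end{theoremA}

This fails in genera zero and one \cite[Example~5.5]{CW}. The proof uses the
rigidity results of \cite{Kida,CW}. The additional observation is that the
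shift and the boundary rotations can be recognized together, even when the
shift alone cannot.

We next determine what is remembered of the stops. Call $(m_i,w_i)$ the
\emph{type} of $B_i$, and let $n_i$ be the number of boundary components of
this type. The index $i$ is \emph{simple} if $n_i=1$, and \emph{repeated}
otherwise. Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$.

\begin{definition}\label{def:invariant}
If $\eta$ is not orientable, put $\kappa=0$ and $u_i=w_i$. If $\eta$ is
orientable, put $R=\{i:4\mid w_i\}$ and call $i$ \emph{deep} if
$\nu(m_i)\leq\nu(w_i)-2$. Call $R$ \emph{exceptional} if it consists of two
deep indices of the same type. Put $\kappa=1$ if some $i$ has $n_i$ odd and
$\nu(m_i)<\nu(w_i)$, and $\kappa=0$ otherwise. Define $u_i$ by the first
applicable line of
\[
 u_i=\begin{cases}
 w_i/4,&\text{all indices in $R$ are simple, and $i$ is the only non-deep one},\\
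 w_i/2,&\text{$\kappa=1$, or $R$ is exceptional and $i\in R$},\\
 w_i,&\text{otherwise}.
 \end{cases}
\]
For either kind of line field, put
\[
 \ell_i=\begin{cases}
 \gcd(m_i,u_i),&\text{$i$ simple},\\
 \min_{z\in\Z}|m_i-zu_i|,&\text{$i$ repeated}.
 \end{cases}
\]
The \emph{reduced boundary invariant} $\overline\phi(\bS)$ consists of $\kappa$
and the multiset of triples $(w_i,n_i,\ell_i)$, one for each type.
\end{definition}

\begin{theoremB}[Theorem~\ref{thm:classification}]
In genus at least three, $D(\bS)\simeq D(\bS')$ if and only if
$(S,\eta)\simeq(S',\eta')$ and $\overline\phi(\bS)=\overline\phi(\bS')$.
\end{theoremB}

Thus, for a non-orientable line field, the group sees $\gcd(m_i,w_i)$ at a
simple boundary and $\pm m_i$ modulo $w_i$ at a repeated one. For $b=1$ and
any line field, it sees exactly $\gcd(m_1,4g-2)$. Together with
\cite[Theorem~1.8]{LP}, Theorem~B gives a complete numerical invariant.

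In genus two the conditions of Theorem~B are still sufficient, but
Example~\ref{ex:genus-two} shows that they are not necessary. For $g=2$ and
$b\geq2$, Corollary~\ref{cor:identification} and
Proposition~\ref{prop:criterion} reduce the problem to relations among certain
cohomology classes. We do not determine these relations in genus two.

Theorem~B is proved by comparing extension classes, as in the ungraded
reconstruction of \cite[Section~3]{CW}. There the cotangent classes of the
capped boundary components are independent. On the stabilizer of a line field
they satisfy relations, and we need all of them over $\Z$. These are controlled
by the following result.

\begin{theoremC}[Theorem~\ref{thm:characters}]
Let $g\geq3$, and let $F$ be the group of mapping classes which fix
$\partial S$ pointwise and preserve the homotopy class of $\eta$. Then
$\dim H^1(F;\Q)=b-1$.
\end{theoremC}

For vector fields in large genus, the closest results are the computation of
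the abelianization of framed mapping class groups in \cite{RW}, the generation
theorem of \cite{CS}, and the rational abelianization of the Chillingworth
subgroup in \cite{Kosuge}. Our proof covers all line fields in every genus at
least three. It builds on Putman's vanishing theorem for subgroups of finite
index \cite{Putman}, although $F$ has infinite index. Analogous relations among
cotangent classes on strata of differentials appear in \cite{Chen}, and
independence results for strata with many simple zeros in \cite{CL}.

The same method describes the fibres when the shift is distinguished.

\begin{theoremD}[Theorem~\ref{thm:fibres}]
Every fibre of $\bS\mapsto D(\bS)$ is infinite. In genus at least three, the
pair $(D(\bS),[1])$ determines $\bS$ if all boundary components have the same
type, and has infinite fibre otherwise.
\end{theoremD}

In particular, the pair is a complete derived invariant when $g\geq3$ and
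$b=1$. Theorem~\ref{thm:fibres} also gives a necessary and sufficient
arithmetic condition for two such pairs to be isomorphic.

Finally, let $\mathfrak R(\bS)$ consist of the pair $(D(\bS),[1])$ and its
representation on the Grothendieck group $K(\bS)$. By \cite[Theorem~E]{CW}, the
fibres of $\mathfrak R$ have at most four elements. The examples given there
exhibit two.

\begin{theoremE}[Theorem~\ref{thm:four}]
In every genus $g\geq2$, the invariant $\mathfrak R$ has fibres with exactly
four elements.
\end{theoremE}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:reconstruction}
proves Theorem~A. Section~\ref{sec:characters} computes the characters of
line-field stabilizers. Section~\ref{sec:classification} solves the isomorphism
problem, and Section~\ref{sec:fibres} treats the pointed and represented
invariants. Appendix~\ref{app:kernel} describes the action of the graded
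mapping class group on the geometrisation kernel.

\section{Preliminaries}\label{sec:prelim}

In this section, we collect the facts about line fields and derived Picard
groups that we need. Our references are \cite{FM,LP,Opper} and
\cite[Section~2]{CW}.

\subsection{Line fields and graded mapping class groups}

We write $\Mod(S)$ for the mapping class group with no condition on the
boundary, $\Mod^*(S)$ for its extension by orientation-reversing classes, and
$\Mod(S,\partial S)$ for the group fixing $\partial S$ pointwise. Homotopy
classes of line fields form an $H^1(S;\Z)$-torsor. A line field is orientable
exactly when all its winding numbers are even. We have
\begin{equation}\label{eq:PH}
 \sum_{i=1}^b(w_i+2)=4-4g,\qquad
 T_c^*\eta-\eta=\pm\,\omega_\eta(c)\,c^\vee,
\end{equation}
where $c^\vee$ is given by intersection with the simple closed curve $c$. The
first formula also applies to subsurfaces, and every tuple satisfying it is
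realized by a line field. It shows that some $w_i$ is non-zero, and that $|R|$
is even when $\eta$ is orientable.

The line field defines a $\Z$-cover of $\mathbb P(TS)$, the grading cover. The
graded mapping class group $G=G(\bS)$ consists of the classes of
orientation-preserving diffeomorphisms of $(S,M)$ together with a lift to this
cover. The deck generator $s\in G$ corresponds to the shift $[1]$. Let $\rho_i$
be the one-step rotation of the stops on $B_i$ and let $T_i=\rho_i^{m_i}$ be
the boundary twist, both lifted by the identity outside a collar. Put
$\rho_0=s^{-1}$. By \cite[Lemmas~2.3 and~3.3]{CW}, there is an extension
\begin{equation}\label{eq:extension}
 1\longrightarrow Z=\bigoplus_{i=0}^b\Z\rho_i\longrightarrow G
 \longrightarrow\Gamma\longrightarrow1,
\end{equation}
where $\Gamma\leq\Mod(S)$ is the subgroup preserving $\eta$ and the numbers
$m_i$. It fixes $\rho_0$ and permutes the other $\rho_i$ as it permutes the
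boundary components.

If $k\neq l$ and $w_k=w_l$, choose a pair of pants bounded by $B_k$, $B_l$ and
a curve $c$. The half twist $\sigma_{kl}$ supported there exchanges $B_k$ and
$B_l$, and
\begin{equation}\label{eq:half-twist}
 \sigma_{kl}^2=T_cT_k^{-1}T_l^{-1}.
\end{equation}
It preserves $\eta$, because $H_1(S;\Z)$ is spanned by boundary curves and
curves outside the pair of pants. Hence $\Gamma$ realizes every permutation of
the boundary components which preserves types.

\subsection{Derived Picard groups}

Put $\TT=H^1(S;\kk^\times)$, and let $J$ be the set of indices of type $(1,0)$.

\begin{theorem}[{\cite[Corollary~10.6]{Opper}; see \cite[Theorem~2.6]{CW}}]
\label{thm:opper}
We have $D(\bS)=N\rtimes G$, where $N=U\rtimes\TT$ is a connected solvable
algebraic group and $U\simeq\mathbb G_a^{|J|}$.
\end{theorem}

To construct isomorphisms, we need the action of $G$ on $N$ to be independent
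of the remaining stops.

\begin{proposition}\label{prop:model}
There is an identification $N\simeq\kk^J\rtimes\TT$ with the following
properties. An element $t\in\TT$ multiplies the $j$-th coordinate by
$t(B_j)^\epsilon$, for a universal sign $\epsilon$. The group $G$ acts through
$\Gamma$, by permuting $J$ and by the natural action on $\TT$.
\end{proposition}

For $J=\varnothing$ this is part of Opper's description. The general case is
proved in Appendix~\ref{app:kernel}.

\section{Reconstruction from the abstract group}\label{sec:reconstruction}

In this section, we show that the extension \eqref{eq:extension} is intrinsic
to $D(\bS)$, apart from the case $(g,b)=(2,1)$, and we recover the line field.

\begin{theorem}\label{thm:reconstruction}
Let $\Phi\colon D(\bS)\to D(\bS')$ be a group isomorphism. Then
$(S,\eta)\simeq(S',\eta')$. If $(g,b)\neq(2,1)$, then $\Phi$ induces an
isomorphism $G\to G'$ carrying $Z$ onto $Z'$, and the resulting map
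$\Gamma\to\Gamma'$ is conjugation by a diffeomorphism $f\colon S\to S'$,
possibly orientation reversing, with $f^*\eta'\simeq\eta$.
\end{theorem}

Let $\cC(S)\leq\Mod(S)$ consist of the classes which preserve $\eta$ and act
trivially on $H_1(S;\Z)$. This group is independent of $\eta$ and preserves
every boundary component. We use the following results, none of which involves
the shift.

\begin{proposition}[\cite{CW,Kida}]\label{prop:known}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The group $D(\bS)$ determines $g$ and $b$. Its divisible abelian
subgroups generate $N$. The torsion subgroup of $N^{\mathrm{ab}}$ is that of
$\TT$, with the natural action of $G$ \cite[Theorem~4.1(i), Lemma~4.2]{CW}.
\item If $(g,b)\neq(2,1)$, then $\cC(S)$ has trivial centralizer in
$\Mod^*(S)$, and each of its automorphisms is conjugation by an element of
$\Mod^*(S)$ \textup{(}\cite[Theorem~1.2]{Kida} and
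\cite[Lemma~A.7 and Section~4.3]{CW}\textup{)}.
\item Two line fields with the same stabilizer in the pure subgroup of
$\Mod(S)$ are homotopic \cite[Lemma~4.6]{CW}.
\item Every line field is preserved up to homotopy by an orientation-reversing
diffeomorphism preserving each $B_i$ \cite[Lemma~A.6]{CW}.
\item If $(g,b)=(2,1)$, the order of the image of $\Gamma$ in
$\operatorname{Aut}H^1(S;\Z/2)$ determines $(S,\eta)$ \cite[Lemma~A.8]{CW}.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
By (a), we may assume $S=S'$, and $\Phi(N)=N'$. The induced isomorphism
$G\to G'$ respects the actions on the torsion of the abelianized kernels. If
$(g,b)=(2,1)$, the action on the $2$-torsion and (e) finish the proof.

Otherwise, let $E\leq G$ be the kernel of the action on the whole torsion
subgroup. It is the kernel of the action on $H_1(S;\Z)$, so it is a central
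extension of $\cC(S)$ by $Z$. By (b), $\cC(S)$ has trivial centre. Hence $Z$ is
the centre of $E$, and $\Phi$ carries $Z$ onto $Z'$. The induced isomorphism
$\varphi\colon\Gamma\to\Gamma'$ preserves $\cC(S)$, where it agrees with
conjugation by some $f\in\Mod^*(S)$.

For $y\in\Gamma$, the elements $\varphi(y)$ and $fyf^{-1}$ induce the same
automorphism of $\cC(S)$, so they are equal by (b). Comparing pure subgroups,
we see that $\eta$ and $f^*\eta'$ have the same pure stabilizer. Thus
$f^*\eta'\simeq\eta$ by (c). If $f$ reverses orientation, we compose it with
the diffeomorphism in (d).
\end{proof}

\begin{corollary}\label{cor:identification}
Suppose that $(g,b)\neq(2,1)$ and that $\Phi\colon D(\bS)\to D(\bS')$ is an
isomorphism. Then $(S',\eta')$ can be identified with $(S,\eta)$ so that
$\Gamma=\Gamma'$ and some isomorphism $G\to G'$ induces the identity of
$\Gamma$. If $\Phi([1])=[1]$, this isomorphism can be chosen to send $s$ to
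$s^{\pm1}$.
\end{corollary}

\begin{proof}
If $f$ preserves orientation, use it as the identification. Otherwise, isotope
the diffeomorphism $r$ of Proposition~\ref{prop:known}(d) so that it preserves
$M$. Conjugation by a lift of $r$ to the grading cover is an automorphism of
$G$ which inverts $s$. Precomposing with it replaces $f$ by $fr$.
\end{proof}

\section{Characters of line-field stabilizers}\label{sec:characters}

In this section, we compute the homomorphisms from a line-field stabilizer to
$\Q$. Let $F\leq\Mod(S,\partial S)$ be the stabilizer of the homotopy class of
$\eta$, where homotopies are free on the boundary. Let $\widetilde F$ be the
group of graded lifts, so that $F=\widetilde F/\langle s\rangle$. An element
$y\in\widetilde F$ acts on the grading cover over $B_i$ as a power
$s^{d_i(y)}$. This defines a homomorphism
\[
 d=(d_1,\dots,d_b)\colon\widetilde F\longrightarrow\Z^b .
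\]
Its image in $\Z^b/\Z(1,\dots,1)$ is, up to sign, the relative displacement of
\cite[Lemma~A.1]{CW}.

\begin{theorem}\label{thm:characters}
If $g\geq3$, then $d_1,\dots,d_b$ form a basis of $\Hom(\widetilde F,\Q)$.
Equivalently, $d_2-d_1,\dots,d_b-d_1$ form a basis of $H^1(F;\Q)$.
\end{theorem}

\subsection{The boundary degrees}

Write $e_i$ for the standard basis of $\Z^b$, and put $\one_I=\sum_{i\in I}e_i$
and $\one=(1,\dots,1)=d(s)$. A lift of a Dehn twist which is the identity on
one side of the twisting annulus is a deck translation by the winding number on
the other side, up to a universal sign. We choose the direction of twists and
rotations so that $d(T_i)=w_ie_i$. Suppose that $c$ cuts off a subsurface of
genus $h$ containing the $B_i$ with $i\in I$. By \eqref{eq:PH}, the lift of
$T_c$ which is the identity outside this subsurface satisfies
\begin{equation}\label{eq:degree}
 d(T_c)=\Bigl(\sum_{i\in I}(w_i+2)+4h-2\Bigr)\one_I .
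\end{equation}

The constraint in the next lemma is a form of the generalized Arf invariant of
\cite{RW,Kawazumi,CS}.

\begin{lemma}\label{lem:image}
Let $\Delta=d(\widetilde F)$. If $\eta$ is not orientable, then $\Delta=\Z^b$.
If $\eta$ is orientable, then
\[
 \Delta=\Z\one+2\Delta_0,\qquad
 \Delta_0=\Bigl\{x\in\Z^b:\sum_{i\in R}x_i\text{ is even}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Taking $I=\{i\}$ and $h=0,1$ in \eqref{eq:degree} shows that $w_ie_i$ and
$4e_i$ belong to $\Delta$.

Suppose that $\eta$ is not orientable. If $w_i$ is odd, then $e_i\in\Delta$. If
$w_i$ is even, choose a nonseparating curve $a$ of odd winding, which exists
because nonseparating curves span $H_1(S;\Z)$. Its band sum $a'$ with $B_i$
also has odd winding, and $a^\vee=(a')^\vee$. Hence
$T_a^{\omega_\eta(a')}T_{a'}^{-\omega_\eta(a)}\in F$. The lift which is the
identity outside the pair of pants bounded by $a,a',B_i$ has degree
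$\pm\omega_\eta(a)\omega_\eta(a')e_i$. Again $e_i\in\Delta$.

Now let $\eta=\mathbb R\xi$. We have $2e_i\in\Delta$ for $i\notin R$. Taking
$I=\{i,k\}\subset R$ in \eqref{eq:degree} gives $2(e_i+e_k)\in\Delta$. Thus
$\Delta\supset\Z\one+2\Delta_0$.

Conversely, a graded lift $y$ of $f$ determines a homotopy from $f^*\xi$ to
$\pm\xi$, and the sign equals $(-1)^{d_i(y)}$ for every $i$. After multiplying
by $s$ if necessary, we may assume that $d(y)=2x$. Glue a sphere with $b+1$
holes to $\partial S$, obtaining a surface $S^+$ with connected boundary.
Extend $\xi$ to $S^+$, and extend $f$ by the identity. Then $f^*\xi-\xi$ is
Poincar\'e dual to $\pm z$, where $z=\sum x_i[B_i]$. Let $q$ be the quadratic
form on $H_1(S^+;\Z/2)$ with $q(c)=\omega_\xi(c)+1$ on simple closed curves.
We obtain
\[
 \Arf(q)=\Arf(f^*q)=\Arf\bigl(q+\langle z,-\rangle\bigr)=\Arf(q)+q(z).
\]
Hence $0=q(z)=\sum x_i(w_i/2+1)$ modulo two, which says that $x\in\Delta_0$.
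\end{proof}

\subsection{Periodicity on separating twists}

Put $\cM=\Mod(S,\partial S)$, and let $H$ be the integral first homology of the
capped surface, identified with its dual. Let $\cI\leq\cM$ be the kernel of the
action on $H$. Let $\cK\leq\cI$ be generated by all separating twists,
including boundary twists. The formula
\[
 \vartheta(f)=f^*\eta-\eta\in H
\]
defines a crossed homomorphism on $\cM/\cK$ whose zero set in $\cM$ is $F$. Its
restriction to $\cI$ is an equivariant homomorphism, and
$\vartheta(fx)=\vartheta(f)+\vartheta(x)$ for $x\in\cI$. Suppose that
nonseparating curves $a,a'$ bound a subsurface of genus $n$ disjoint from
$\partial S$. Then \eqref{eq:PH} gives
\begin{equation}\label{eq:bp}
 \vartheta(T_aT_{a'}^{-1})=\pm4n\,a^\vee .
\end{equation}
Thus $\vartheta(\cI)\supset4H$. It follows that the finite-index subgroup
$\vartheta^{-1}(8H)$ is generated by $F$ and $\cI\cap\vartheta^{-1}(8H)$. In
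particular, $F$ has finite-index image in $\Sp(H)$.

\begin{lemma}\label{lem:periodic}
Let $g\geq3$, and let $\chi\colon F\to\Q$ be a homomorphism. Then $\chi|_\cK$
is invariant under conjugation by $\vartheta^{-1}(8H)$.
\end{lemma}

\begin{proof}
Invariance under $F$ is automatic. For a separating curve $c$, define
\[
 t_c\colon\vartheta(\cI)\longrightarrow\Q,\qquad
 t_c(\vartheta(x))=\chi(xT_cx^{-1})\quad\text{for }x\in\cI .
\]
This is well defined because the kernel of $\vartheta|_\cI$ lies in $F$. If
$x\in\cI$ fixes $c$, then $\vartheta(x)$ is a period of $t_c$. It suffices to
prove that every element of $8H$ is a period of $t_c$.

Choose disjoint one-holed tori $Y_1,\dots,Y_g$ in the complement of $c$. Their
homology groups span $H$, so by symmetry it is enough to treat $8H_1(Y_1)$. Let
$c'$ be a separating curve disjoint from $Y_1$. We claim that $8H_1(Y_1)$
consists of periods of $t_{c'}$ in each of the following cases:
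\begin{enumerate}[label=(\roman*)]
\item another $Y_j$ is disjoint from $c'$ and lies on the same side as $Y_1$;
\item $c'$ bounds a genus-two subsurface disjoint from $Y_1$ and $\partial S$.
\end{enumerate}
Indeed, let $a\subset Y_1$ be nonseparating. In the complement of $c'$, form
the band sum $a'$ of $a$ with $\partial Y_j$ in case (i), and with a parallel
copy of $c'$ in case (ii). Then $T_aT_{a'}^{-1}$ fixes $c'$, and \eqref{eq:bp}
gives the period $4a^\vee$ or $8a^\vee$.

If $c$ satisfies (i), we are done. Otherwise, $Y_2$ and $Y_3$ lie on the side
of $c$ opposite to $Y_1$. On that side, choose a four-holed sphere bounded by
$c$, $\partial Y_2$, $\partial Y_3$ and a fourth separating curve $c_4$, which
may be null-homotopic. The lantern relation, conjugated by elements of $\cI$,
gives
\[
 t_c=t_{c_{12}}+t_{c_{13}}+t_{c_{23}}-t_{\partial Y_2}-t_{\partial Y_3}-t_{c_4},
\]
where $c_{ij}$ is the lantern curve separating $Y_i\cup Y_j$ from the third
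torus. The curve $c_{23}$ satisfies (ii), and the other five curves on the
right satisfy (i). This proves the lemma.
\end{proof}

\subsection{Completion of the proof}

We use three results from the literature. In the first two, $g\geq3$.

\begin{enumerate}[label=(\arabic*)]
\item The group $\cI/\cK$ is finitely generated abelian, and
\[
 V=(\cI/\cK)\otimes\Q\simeq(\textstyle\bigwedge^3H_\Q/H_\Q)\oplus H_\Q^b
\]
as a representation of $\Sp(H)$. Moreover, $H^1(L;\Q)=0$ for every
finite-index subgroup $L\leq\cM$ containing $\cK$. See
\cite[Section~4.2 and Corollary~C]{Putman}, which builds on \cite{Johnson}.
\item Let $\Lambda\leq\Sp(H)$ have finite index. In degrees at most two, its
cohomology with coefficients in a non-trivial irreducible algebraic
representation vanishes, and its rational cohomology is that of $\Sp(H)$. This
is Borel's theorem in the range of \cite[Theorem~2]{Tshishiku}.
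\item Let $\xi$ be a nowhere-vanishing vector field on $\Sigma_{g,1}$, with
$g\geq2$. The crossed homomorphism $k(f)=f^*\xi-\xi$ satisfies Morita's formula
\cite{Morita}
\begin{equation}\label{eq:morita}
 [k\cdot k]=\pm\bigl(2g(2-2g)e-e_1\bigr)
 \quad\text{in }H^2(\Mod(\Sigma_{g,1});\Q).
\end{equation}
Here the dot is cup product followed by the intersection pairing, $e$ is the
Euler class of the extension by the boundary twist, up to sign, and $e_1$ is
the first Mumford class. The class $e_1$ vanishes for $g=2$, while $e$ and
$e_1$ are independent for $g\geq3$ \cite[Theorem~2.2]{AC}. Hence, for $g\geq3$,
the pullback of $[k\cdot k]$ to $\Mod(\Sigma_{g,1},\partial\Sigma_{g,1})$ is
non-zero.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:characters}]
The $d_i$ are independent by Lemma~\ref{lem:image}. Since $d_1(s)=1$, it
remains to prove that $\dim H^1(F;\Q)\leq b-1$. All cohomology in this proof is
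rational.

Let $\cK\leq L\leq\cM$ have finite-index image in $\Sp(H)$, and let
$V_L\subset V$ be the span of $(L\cap\cI)/\cK$. By Borel density, $V_L$ is a
subrepresentation, and it has no trivial summand. By (2), the
Hochschild--Serre spectral sequence gives $H^1(L/\cK)=0$ and an exact sequence,
natural in $L$,
\begin{equation}\label{eq:HS}
 0\longrightarrow H^2(\Sp(H))\longrightarrow H^2(L/\cK)\longrightarrow
 \bigl(\textstyle\bigwedge^2V_L^*\bigr)^{\Sp(H)} .
\end{equation}
In particular, a class $\chi\in H^1(F)$ is determined by $t=\chi|_\cK$.

We first show that $t$ is $\cM$-invariant. By Lemma~\ref{lem:periodic}, it is
invariant under a normal subgroup $L\supset\cK$ of finite index in $\cM$. By
(1), the $\cM$-equivariant transgression $H^1(\cK)^L\to H^2(L/\cK)$ is
injective. The finite group $\cM/L$ acts trivially on both outer terms of
\eqref{eq:HS}, hence on the middle term. Therefore it fixes $t$.

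As $H^1(\cM)=0$, transgression now embeds $H^1(F)$ in $H^2(\cM/\cK)$. Since $t$
extends to $F$, the image lies in
\[
 X=\ker\bigl(H^2(\cM/\cK)\longrightarrow H^2(F/\cK)\bigr).
\]
It also lies in the kernel of inflation to $H^2(\cM)$.

Comparing \eqref{eq:HS} for $\cM$ and $F$ embeds $X$ in the space of invariant
alternating forms on $V$ which vanish on $V_F\times V_F$. Now $V_F$ is the
kernel of the surjection $\vartheta\colon V\to H_\Q$. Thus
$V\simeq V_F\oplus H_\Q$, and $V_F$ contains $H_\Q$ with multiplicity $b-1$.
There are $b-1$ independent invariant pairings between $V_F$ and $H_\Q$, and
one invariant form on $H_\Q$. Hence $\dim X\leq b$.

The class $[\vartheta\cdot\vartheta]$ belongs to $X$, because $\vartheta$
vanishes on $F$. On the mapping class group of a subsurface
$\Sigma_{g,1}\subset S$, the crossed homomorphism $\vartheta$ is cohomologous
to $2k$. By (3), $[\vartheta\cdot\vartheta]$ has non-zero inflation to $\cM$.
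The image of $H^1(F)$ is therefore a proper subspace of $X$.
\end{proof}

\section{The isomorphism problem}\label{sec:classification}

In this section, we express the isomorphism problem in terms of the class of
the extension \eqref{eq:extension}. We determine the relations among its
components and then solve the resulting arithmetic problem.

\begin{theorem}\label{thm:classification}
If $(S,\eta)\simeq(S',\eta')$ and $\overline\phi(\bS)=\overline\phi(\bS')$,
then $D(\bS)\simeq D(\bS')$. The converse holds if $g\geq3$.
\end{theorem}

\subsection{The extension class}\label{sec:class}

Fix $(S,\eta)$ and a partition $\cP$ of $\{1,\dots,b\}$ into blocks on which
$w_i$ is constant. Let $W$ be the group of permutations preserving every block,
and let $\Gamma\leq\Mod(S)$ be the subgroup preserving $\eta$ and every block.
Let $m=(m_1,\dots,m_b)$ be a tuple of positive integers which is constant on
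blocks. The corresponding graded mapping classes over $\Gamma$ form an
extension $G_m$ of $\Gamma$ by $Z$. If $\cP$ is the partition by type, then
$G_m=G(\bS)$. We write $m\sim m'$ if some isomorphism $G_m\to G_{m'}$ induces
the identity of $\Gamma$.

For a block $O$, we write $n_O$ for its size and $m_O,w_O$ for the common
values on $O$. The terms of Definition~\ref{def:invariant} will refer to the
blocks of $\cP$ in place of types. For orientable $\eta$, a block is a
\emph{witness} if $n_O$ is odd and $\nu(m_O)<\nu(w_O)$. Thus $\kappa=1$ exactly
when there is a witness.

Parametrize the boundary circles by $\mathbb R/\Z$ and space the stops equally.
Diffeomorphisms respecting the parametrizations give an embedding
$G_\one\subset G_m$. It exhibits $G_m$ as the pushout of $G_\one$ along
$T_i\mapsto\rho_i^{m_i}$ and $\rho_0\mapsto\rho_0$. The subgroup of $G_\one$
preserving every $B_i$ is $\widetilde F$.

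For $0\leq j\leq b$, let $W_j$ and $\Gamma_j$ be the stabilizers of $j$, with
$W_0=W$ and $\Gamma_0=\Gamma$. Let $G_{\one,j}\leq G_\one$ be the preimage of
$\Gamma_j$. A $W_j$-invariant vector $x\in\Z^{b+1}$ defines an invariant
functional $\rho_0\mapsto x_0$, $T_i\mapsto x_i$. We denote the class of the
pushout of $G_{\one,j}$ along this functional by
\[
 \sum_{i=0}^bx_i\psi_i\in H^2(\Gamma_j;\Z).
\]
This class is additive in $x$ and compatible with restriction from $\Gamma$. It
vanishes exactly when the functional extends to a homomorphism
$G_{\one,j}\to\Z$. Put $\lambda=\psi_0$, $\Psi_O=\sum_{i\in O}\psi_i$ and
$m_0=m'_0=1$.

\begin{proposition}\label{prop:criterion}
An isomorphism $G_m\to G_{m'}$ inducing the identity on $\Gamma$ and
$\alpha\in\GL_{b+1}(\Z)$ on $Z$ exists if and only if $\alpha$ commutes with
$W$ and
\begin{equation}\label{eq:criterion}
 \sum_{i=0}^b\alpha_{ji}m_i\psi_i=m'_j\psi_j
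 \quad\text{in }H^2(\Gamma_j;\Z)\qquad\text{for }0\leq j\leq b .
\end{equation}
\end{proposition}

\begin{proof}
Such an isomorphism exists exactly when $\alpha$ is equivariant and carries the
class of $G_m$ in $H^2(\Gamma;Z)$ to that of $G_{m'}$. The module $Z$ is a sum
of transitive permutation modules. By Shapiro's lemma, a class in
$H^2(\Gamma;Z)$ is determined by its $j$-th coordinates restricted to
$\Gamma_j$. These are the two sides of \eqref{eq:criterion}.
\end{proof}

Let $\cA_j$ be the following set of $W_j$-invariant vectors $a\in\Q^b$. If
$\eta$ is not orientable, we require $a\in\Z^b$. If $\eta$ is orientable, we
require $\sum a_i\in\Z$ together with one of the conditions
\begin{enumerate}[label=(\Roman*)]
\item $a\in\frac12\Z^b$;
\item $R\neq\varnothing$, $W_j$ fixes $R$ pointwise, and
$a\in\frac14\one_R+\frac12\Z^b$.
\end{enumerate}

\begin{lemma}\label{lem:relations}
For $a\in\cA_j$, we have
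\[
 \sum_{i=1}^ba_iw_i\psi_i=\Bigl(\sum_{i=1}^ba_i\Bigr)\lambda
 \quad\text{in }H^2(\Gamma_j;\Z).
\]
If $g\geq3$, every vanishing class $\sum x_i\psi_i$ in this group has
$x=(-\sum a_i,a_1w_1,\dots,a_bw_b)$ for some $a\in\cA_j$.
\end{lemma}

\begin{proof}
Conjugation by $G_{\one,j}$ permutes the $d_i$ through $W_j$. Since
$\widetilde F$ has finite index, $\sum a_id_i$ extends to a homomorphism
$\chi_a\colon G_{\one,j}\to\Q$ exactly when $a$ is $W_j$-invariant, and the
extension is unique. We have $\chi_a(\rho_0)=-\sum a_i$ and
$\chi_a(T_i)=a_iw_i$. For $g\geq3$, Theorem~\ref{thm:characters} shows that
every homomorphism $G_{\one,j}\to\Q$ is of this form. It remains to prove that
$\chi_a$ is integer valued exactly when $a\in\cA_j$.

The group $G_{\one,j}$ is generated by $\widetilde F$ and the half twists
$\sigma_{kl}$ with $(k\,l)\in W_j$, lifted by the identity outside their
supports. By \eqref{eq:half-twist} and \eqref{eq:degree}, we have
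$d(\sigma_{kl}^2)=(w_k+2)(e_k+e_l)$, so $\chi_a(\sigma_{kl})=a_k(w_k+2)$. Thus
$\chi_a$ is integer valued if and only if $a$ is integral on $\Delta$ and these
numbers are integers.

By Lemma~\ref{lem:image}, this settles the non-orientable case. In the
orientable case, integrality on $\Delta$ means that $\sum a_i\in\Z$ and that
$a$ lies in $\frac12\Z^b$ or in $\frac14\one_R+\frac12\Z^b$. The number
$a_k(w_k+2)$ then fails to be an integer exactly when $a$ lies in the second
coset and $k\in R$.
\end{proof}

Taking $a=e_j$, $a=\one_O$ and $a=\frac12(\one_O-n_Oe_j)$ gives, for $j\geq1$,
\begin{align}
 w_j\psi_j&=\lambda&&\text{on }\Gamma_j,\label{eq:R1}\\
 w_O\Psi_O&=n_O\lambda&&\text{on }\Gamma,\label{eq:R2}\\
 \tfrac{w_O}2\Psi_O&=n_O\tfrac{w_j}2\psi_j
 &&\text{on $\Gamma_j$, if $\eta$ is orientable}.\label{eq:R3}
\end{align}
If $\eta$ is orientable, $j\in R$ and $W_j$ fixes $R$ pointwise, then condition
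(II) gives, for any odd integers $c_i$,
\begin{equation}\label{eq:R4}
 \sum_{i\in R\setminus\{j\}}c_i\tfrac{w_i}4\psi_i
 =\Bigl(\sum_{i\in R\setminus\{j\}}c_i\Bigr)\tfrac{w_j}4\psi_j
 \quad\text{on }\Gamma_j .
\end{equation}
The sum in parentheses is odd because $|R|$ is even.

\subsection{Recovering the reduced boundary invariant}

\begin{lemma}\label{lem:invariance}
If $g\geq3$ and $m\sim m'$, then $\kappa=\kappa'$ and $\ell_j=\ell'_j$ for
every $j$.
\end{lemma}

\begin{proof}
The relation $\sim$ is symmetric, so every statement below also holds with $m$
and $m'$ exchanged. Choose $\alpha$ as in Proposition~\ref{prop:criterion} and
fix $j\geq1$. By Lemma~\ref{lem:relations}, some $a\in\cA_j$ satisfies
\begin{equation}\label{eq:row}
 \alpha_{jj}m_j-m'_j=a_jw_j,\qquad
 \alpha_{ji}m_i=a_iw_i\quad\text{for }i\neq0,j .
\end{equation}
Suppose that $j$ is repeated, and let $k\neq j$ lie in its block. By
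equivariance, $e_j-e_k$ is an eigenvector of $\alpha$. Its eigenvalue
$\varepsilon=\alpha_{jj}-\alpha_{jk}$ is therefore $\pm1$, and
\begin{equation}\label{eq:repeated}
 \varepsilon m_j-m'_j=(a_j-a_k)w_j .
\end{equation}
If $\eta$ is not orientable, then $a$ is integral. Hence $\gcd(m_j,w_j)$
divides $m'_j$, and $m'_j\equiv\pm m_j\pmod{w_j}$ for repeated $j$. This proves
the lemma in that case.

Let $\eta$ be orientable. For $i\neq j$, equation \eqref{eq:row} shows that
$\nu(m_i)<\nu(w_i)$ if $a_i\notin\Z$, and that $i$ is deep if
$a_i\notin\frac12\Z$. For repeated $j$ we always have $a_j-a_k\in\frac12\Z$, so
\begin{equation}\label{eq:half}
 m'_j\equiv\pm m_j\pmod{w_j/2}.
\end{equation}
In particular, $R$ is exceptional for $m$ if and only if it is exceptional for
$m'$.

\emph{Suppose that $\kappa=0$.} If $a$ satisfies (II), then each
$i\in R\setminus\{j\}$ is deep and fixed by $W_j$. It cannot be simple, since
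it would be a witness, so $\{i,j\}$ is a block. As $R$ is non-empty of even
size, $R$ is exceptional and $j\in R$. In that case \eqref{eq:half} applies.

In all other cases $a$ satisfies (I). Then $n_Oa_i\in\Z$ for every block $O$
and every $i\in O\setminus\{j\}$. This is clear if $n_O$ is even. If $n_O$ is
odd, then $a_i\in\Z$ because $O$ is not a witness. Since $\sum a_i\in\Z$, we
obtain $a_j\in\Z$ for simple $j$, and $a_j-a_k\in\Z$ for repeated $j$. Thus
$\gcd(m_j,w_j)\mid m'_j$ in the first case, and $m'_j\equiv\pm m_j\pmod{w_j}$
in the second. It follows that $m'$ has no witness, so $\kappa'=0$. By
symmetry, $\kappa=\kappa'$ in general, and all $\ell_j$ agree when $\kappa=0$.

\emph{Suppose that $\kappa=\kappa'=1$.} Repeated indices are covered by
\eqref{eq:half}, so let $j$ be simple. We first show that $\ell_j\mid m'_j$. If
$a_j\in\frac12\Z$, this follows from \eqref{eq:row}. Otherwise $j\in R$ and $a$
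satisfies (II), so all indices in $R$ are simple and those other than $j$ are
deep. Then $\ell_j=\gcd(m_j,w_j/4)$, whether or not $j$ is deep, and
\eqref{eq:row} applies again.

Next we show that $\ell_j\mid u'_j$. This can fail only if $u'_j=w_j/4$,
$u_j=w_j/2$, and $j$ is not deep for $m$. All indices in $R$ are then simple,
and some other $k\in R$ is not deep for $m$ but is deep for $m'$. Thus
$\ell_k=\gcd(m_k,w_k/2)$ has valuation $\nu(w_k)-1$, which contradicts
$\ell_k\mid m'_k$. Hence $\ell_j\mid\ell'_j$, and equality follows by symmetry.
\end{proof}

\subsection{Constructing isomorphisms}

We say that an integer $u$ is \emph{available} at a block $O$ in each of the
following cases:
\begin{itemize}
\item $u=w_O$;
\item $\eta$ is orientable, $u=w_O/2$, and a block other than $O$ is a witness;
\item $\eta$ is orientable, $u=w_O/4$, $O\subset R$, all indices in $R$ are
simple, and all indices in $R\setminus O$ are deep.
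\end{itemize}
Availability does not depend on $m_O$.

\begin{lemma}\label{lem:moves}
Suppose that $m$ and $m'$ agree outside a block $O$. Write $p=m_O$, $p'=m'_O$,
$w=w_O$ and $n=n_O$. Then $m\sim m'$ in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some $u$ is available at $O$, and $p'\equiv\pm p\pmod u$.
\item Some $u$ is available at $O$, $n=1$, and $\gcd(p,u)=\gcd(p',u)$.
\item The line field is orientable, $O$ is deep, $p'\equiv\pm p\pmod{w/2}$, and
either $n$ is odd or $O=R$ is exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j\in O$. In each case we construct a matrix as in
Proposition~\ref{prop:criterion}. Rows which are not mentioned are those of the
identity matrix.

(a) We claim that $u\psi_j$ is an integral combination of $\lambda$ and the
classes $m_{O'}\Psi_{O'}$ with $O'\neq O$. For $u=w$, this is \eqref{eq:R1}. If
$O'$ is a witness, some multiple of $m_{O'}$ equals an odd integer times
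$w_{O'}/2$. By \eqref{eq:R3}, we obtain an odd multiple of $(w/2)\psi_j$, and
\eqref{eq:R1} gives the claim for $u=w/2$. If $i$ is deep, some multiple of
$m_i$ equals an odd integer times $w_i/4$. Thus \eqref{eq:R4} and \eqref{eq:R1}
give the claim for $u=w/4$. Use the resulting expression for
$p'\psi_j\mp p\psi_j$, together with the diagonal entry $\pm1$, in the rows
indexed by $O$. The matrix is equivariant, block triangular and unimodular.

(b) We may assume $w\neq0$. Let $h=\gcd(p,u)$. The progression $p/h+(u/h)\Z$
contains a positive integer prime to $w$. By (a), applied to both tuples, we
may therefore assume that $\gcd(p,w)=\gcd(p',w)$. Some element of $\GL_2(\Z)$
then carries $(w,p)$ to $(w,p')$. Here $\Gamma_j=\Gamma$ and $\lambda=w\psi_j$,
so we may use this element in the coordinates $0$ and $j$.

(c) By (a), we may assume that $w\neq0$ and that $p'-\varepsilon p$ is an odd
multiple of $w/2$, where $\varepsilon=\pm1$. Since $O$ is deep,
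$h=\gcd(p,w)=\gcd(p',w)$ divides $w/4$, and $p/h$ and $p'/h$ are odd. Put
$v=w/2$ if $n$ is odd, and $v=w/4$ otherwise. Then $nv$ is an odd multiple of
$w/2$, and $v\Psi_O=nv\psi_j$ by \eqref{eq:R3} or \eqref{eq:R4}. With
$r=v/h^2$, the numbers
\[
 x=rp',\qquad y=\frac{p'-\varepsilon p-nrpp'}{w},\qquad
 x_0=1-nrp,\qquad x_1=rw
\]
are integers. For $y$, note that $nrpp'$ is an odd multiple of $w/2$. The
relation just stated, together with \eqref{eq:R1} and \eqref{eq:R2}, gives
\[
 p'\psi_j=\varepsilon p\psi_j+xp\Psi_O+y\lambda,\qquad
 \lambda=x_0\lambda+x_1p\Psi_O .
\]
Use these identities as the rows indexed by $O$ and by $0$. The determinant is
$\varepsilon^{n-1}$ times
\[
 (\varepsilon+nx)x_0-nx_1y
 =(\varepsilon+nrp')(1-nrp)-nr(p'-\varepsilon p-nrpp')=\varepsilon .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let $g\geq3$ and $D(\bS)\simeq D(\bS')$. After the identification in
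Corollary~\ref{cor:identification}, we have $\Gamma=\Gamma'$. Hence the two
partitions by type agree, and $m\sim m'$. Lemma~\ref{lem:invariance} gives
$\overline\phi(\bS)=\overline\phi(\bS')$.

Conversely, suppose that the invariants agree. Using half twists, identify the
graded surfaces so that the partitions by type agree and $\ell_j=\ell'_j$ for
every $j$. We keep this partition $\cP$ fixed and change one block at a time.

If $\kappa=0$, then Lemma~\ref{lem:moves}(a) and (b), with $u=w_O$, apply to
every block other than an exceptional $R$. If $R$ is exceptional for one tuple,
then equality of the $\ell_j$ gives $m'_R\equiv\pm m_R\pmod{w_R/2}$. So it is
exceptional for both, and (c) applies.

Let $\kappa=1$. If $j$ falls under the first line in the definition of $u_j$,
then $w_j/4$ is available at $\{j\}$. By (b), we may replace $m_j$ by $\ell_j$.
This makes $j$ deep and changes neither $\kappa$ nor any $\ell_i$. We do the
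same for $m'$, and may then assume that $u_i=u'_i=w_i/2$ for all $i$.

Choose witnesses $O$ for $m$ and $O'$ for $m'$. Using the witness $O$, change
every other block to its value in $m'$ by (a) or (b). If $O'\neq O$, we can now
change $O$ using the witness $O'$. Suppose that $O'=O$, so that $\nu(m_O)$ and
$\nu(m'_O)$ are less than $\nu(w_O)$. If $O$ is simple, then
$\gcd(m_O,w_O)=\ell_O=\gcd(m'_O,w_O)$, and (b) applies. If $O$ is repeated and
$m'_O\equiv\pm m_O\pmod{w_O}$, then (a) applies. Otherwise $m'_O\mp m_O$ has
valuation $\nu(w_O)-1$. Since $\nu(m'_O)<\nu(w_O)$, this excludes
$\nu(m_O)=\nu(w_O)-1$. Thus $O$ is deep, and (c) applies.

We have proved that $m\sim m'$. Since $\ell_j=m_j$ when $w_j=0$, we also have
$J=J'$. By Proposition~\ref{prop:model}, the isomorphism $G_m\to G_{m'}$
extends by the identity of $\kk^J\rtimes\TT$ to an isomorphism
$D(\bS)\to D(\bS')$.
\end{proof}

\section{Fibres of the pointed and represented invariants}\label{sec:fibres}

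In this section, we distinguish first the shift and then the action on the
Grothendieck group. Fibres are taken on isomorphism classes of graded surfaces
with stops, and hence on equivalence classes of categories \cite{JSW}.

\subsection{The shift-pointed group}

\begin{theorem}\label{thm:fibres}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every fibre of $D$ is infinite. If no $w_i$ vanishes, the stop sets on a
fixed $(S,\eta)$ give only finitely many groups up to isomorphism.
\item Let $g\geq3$. Then $(D(\bS),[1])\simeq(D(\bS'),[1])$ if and only if the
following holds for some identification $(S,\eta)\simeq(S',\eta')$. The
partitions by type agree, and there is $\beta\in\GL_b(\Z)$ commuting with $W$
such that, for every $j$, the $j$-th row of $\beta\diag(m)-\diag(m')$ equals
$(a_1w_1,\dots,a_bw_b)$ for some $a\in\cA_j$ with $\sum a_i=0$.
\item If $\bS$ has at least two boundary types, the fibre of $(D,[1])$ through
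$\bS$ is infinite. If $\bS$ has one boundary type and $g\geq3$, this fibre is a
single point.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose a block $O$ with $w_O\neq0$. Adding a large positive multiple of
$|w_O|$ to $m_O$ preserves $\overline\phi$ and increases $|M|$. If no $w_i$
vanishes, then $\overline\phi$ takes only finitely many values. Both assertions
follow from Theorem~\ref{thm:classification}.

(ii) Given a pointed isomorphism, Corollary~\ref{cor:identification} yields a
matrix $\alpha$ satisfying \eqref{eq:criterion}, with $\alpha_{j0}=0$ for
$j\geq1$. Its lower right block $\beta$ has the stated properties by
Lemma~\ref{lem:relations}. Conversely, $\alpha=1\oplus\beta$ satisfies
\eqref{eq:criterion} and fixes $s$. We have $J=J'$ by
Lemma~\ref{lem:invariance}, so Proposition~\ref{prop:model} applies.

(iii) Choose blocks $O\neq O'$ with $w_O\neq0$, and let $j\in O$. By
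\eqref{eq:R1} and \eqref{eq:R2},
\[
 w_{O'}\,m_{O'}\Psi_{O'}=n_{O'}m_{O'}w_O\,\psi_j\quad\text{on }\Gamma_j .
\]
A unipotent matrix fixing $\rho_0$ therefore changes $m_O$ by any multiple of
$n_{O'}m_{O'}w_O$. Large values preserve the partition by type and give an
infinite fibre.

If there is one type, let $\beta$ be as in (ii). The vector $\one$ is an
eigenvector of $\beta$, so every row sum is $\pm1$. All $w_i$ are equal and
$\sum a_i=0$, so summing a row in (ii) gives $\pm m_1-m'_1=0$. Hence $m=m'$.
\end{proof}

\begin{example}\label{ex:genus-two}
The genus bound in Theorems~\ref{thm:characters}, \ref{thm:classification}
and~\ref{thm:fibres}(iii) is sharp. Let $S=\Sigma_{2,1}$ and
$\eta=\mathbb R\xi$. By \eqref{eq:morita}, one of the integral classes
$[k\cdot k]\pm8e$ is torsion. Since $H_1(\Mod(S);\Z)=\Z/10$ \cite{FM}, it is
killed by $10$. The cocycle $k$ vanishes on $\Gamma$, and $e$ restricts to
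$\pm\psi_1$. Hence $80\psi_1=0$ in $H^2(\Gamma;\Z)$. In particular,
$H^1(F;\Q)\neq0$.

Proposition~\ref{prop:criterion}, with $\alpha$ the identity, now shows that
$m$ stops and $m+80$ stops give isomorphic shift-pointed groups. For $m=1$ the
reduced boundary invariants differ, because $\gcd(1,6)\neq\gcd(81,6)$.
\end{example}

\subsection{The integral representation}

An isomorphism $\mathfrak R(\bS)\to\mathfrak R(\bS')$ is a shift-preserving
isomorphism of derived Picard groups together with an equivariant isomorphism
$K(\bS)\to K(\bS')$. The construction below extends that of
\cite[Example~6.11]{CW} from one double transposition to all three.

\begin{theorem}\label{thm:four}
Let $b=4$, and suppose that the $w_i$ are odd and distinct. Suppose that the
$m_i$ are distinct, pairwise coprime, and prime to $w_1w_2w_3w_4$. Then the
fibre of $\mathfrak R$ through $\bS$ has exactly four elements.
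\end{theorem}

Such surfaces exist in every genus $g\geq2$: take $w=(1,-1,3,-4g-7)$ and
distinct primes $m_i>4g+7$.

\begin{proof}
We recall the representation from \cite[Lemmas~A.2, C.1 and~C.4]{CW}. The group
$N$ acts trivially, and there is a $G$-invariant decomposition
\[
 K(\bS)\otimes\Q=Q_0\oplus Q_1\oplus\dots\oplus Q_4 .
\]
Here $Q_0$ is the absolute homology of $S$ twisted by the orientation local
system of $\eta$, and is independent of the stops. For $i\geq1$, the space
$Q_i$ has a basis of $m_i$ collar classes, defined up to sign. An element
$y\in\widetilde F$ acts on $Q_i$ by $(-1)^{d_i(y)}$. The rotation $\rho_i$ acts
only on $Q_i$, by a signed cycle $\mathsf R_i$ with $\mathsf R_i^{m_i}=-1$.

Let $\pi$ be a double transposition, and let $\bS'$ have stop numbers
$m'_i=m_{\pi(i)}$. Any signed bijections $Q_i\to Q'_{\pi(i)}$ between the
collar bases, extended by the identity of $Q_0$, carry $K(\bS)$ onto $K(\bS')$
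\cite[proof of Lemma~C.9(iii)]{CW}. The reason is that
$[B_i]+[B_{\pi(i)}]\in H_1(S;\Z/2)$ is independent of $i$.

For each pair $\{i,j\}$ exchanged by $\pi$, the Chinese remainder theorem gives
integers $k_j=-k_i$ such that
\[
 1+k_iw_iw_j\equiv0\pmod{2m_i},\qquad 1+k_jw_iw_j\equiv0\pmod{2m_j}.
\]
In particular, $k_i$ is prime to $2m_i$. Define, with $j=\pi(i)$,
\begin{align*}
 \varphi(y)&=y\prod_{i=1}^4T_i^{\,k_iw_j(d_i(y)-d_j(y))}
 \qquad\text{for }y\in\widetilde F,\\
 \varphi(\rho_i)&=(\rho'_i)^{m_j(1+k_iw_iw_j)/m_i}\,(\rho'_j)^{k_iw_i^2}.
\end{align*}
Both formulas send $T_i=\rho_i^{m_i}$ to $T_i^{1+k_iw_iw_j}T_j^{k_iw_i^2}$.
Since the $w_i$ are distinct, $G$ is the pushout of $\widetilde F$, and we
obtain a homomorphism $\varphi\colon G\to G'$. It fixes $s$ and induces the
identity of $\Gamma$. On each pair of rotations its determinant is
$(1-k_i^2w_i^2w_j^2)+k_i^2w_i^2w_j^2=1$. Hence $\varphi$ is an isomorphism, and
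it extends by the identity of $N=\TT$ to the derived Picard groups.

For $y\in\widetilde F$, the element $\varphi(y)$ acts on $Q_0$ as $y$ does. It
acts on $Q'_j$ by $(-1)^{d_i(y)}$, because $k_j$, $w_i$ and $w_j$ are odd. The
exponent of $\rho'_i$ in $\varphi(\rho_i)$ is a multiple of $2m'_i$. Thus
$\varphi(\rho_i)$ acts only on $Q'_j$, as $(\mathsf R'_j)^c$ with $c=k_iw_i^2$
prime to $2m_i$.

Identify $Q_i$ and $Q'_j$ with $\Q[X]/(X^{m_i}+1)$, so that the signed cycles
are multiplication by $X$. The ring automorphism $X\mapsto X^c$ is a signed
bijection of the bases and intertwines $\mathsf R_i$ with $(\mathsf R'_j)^c$.
Hence $\mathfrak R(\bS)\simeq\mathfrak R(\bS')$.

The identity and the three double transpositions give four non-isomorphic
surfaces, since the $w_i$ are distinct and so are the $m_i$. By
\cite[Theorem~E]{CW}, the fibre has no further elements.
\end{proof}

\appendix
\section{The action on the geometrisation kernel}\label{app:kernel}

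This appendix proves Proposition~\ref{prop:model}. Besides
Theorem~\ref{thm:opper}, we use the following properties of the construction in
\cite[Sections~6, 7 and~10]{Opper}, stated in terms of the curve model of
\cite[Section~4]{HKK}. An element of $N$ fixes the isomorphism class of the
object of every simple graded arc which is not homotopic into the boundary. The
group $G$ acts on objects by transporting graded curves with their local
systems, and acts naturally on $N/U=\TT$. An element $t\in\TT$ multiplies the
monodromy of a band object on a curve $c$ by $t(c)$.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
By \eqref{eq:PH}, $J$ is a proper subset of $\{1,\dots,b\}$. The classes
$[B_j]$ with $j\in J$ are therefore part of a basis of $H_1(S;\Z)$.

Fix $j\in J$. Choose a simple arc from another boundary component to $B_j$, and
take its image under $T_j$. These two arcs cut off a polygon containing the
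stop of $B_j$. Suitably ordered and graded, they define exceptional objects
$X_1,X_2$ generating a copy of the derived category of the Kronecker quiver.
The space $\Hom(X_1,X_2)$ is spanned by a morphism $x$ at the endpoint on $B_j$
and a morphism $y$ at the other endpoint. Both have degree zero because
$w_j=0$.

The object $\Cone(x)$ is a simple arc encircling $B_j$, which is not homotopic
into the boundary. The object $\Cone(y)$ is the boundary arc of $B_j$. For
$c\neq0$, the object $\Cone(y+cx)$ is the rank-one band on $B_j$ with monodromy
$z^\epsilon$, where $z=\pm c$ and the sign $\epsilon$ is independent of $j$.
Let $\mathbb A_j$ be the set of objects $\Cone(y+cx)$ with $c\in\kk$, up to
isomorphism and shift. We regard it as an affine line with coordinate $z$.

The group $N$ fixes $X_1$, $X_2$ and $\Cone(x)$. It thus acts on
$\mathbb P\Hom(X_1,X_2)$ fixing $[x]$, and hence on $\mathbb A_j$ by affine
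maps. An element $t\in\TT$ acts by $z\mapsto t(B_j)^\epsilon z$. The group $G$
permutes the lines $\mathbb A_j$ as it permutes $J$, preserving their
coordinates.

Extend the two arcs to a full formal arc system. In the resulting gentle
algebra, $y$ is an arrow which occurs in no relation, and $x$ is a parallel
path not involving $y$. The substitutions $y\mapsto y+cx$ form a one-parameter
group of automorphisms. Its image in $D(\bS)$ is divisible and abelian, so it
lies in $N$ by Proposition~\ref{prop:known}(a). It acts on $\mathbb A_j$ by all
translations.

Thus $N$ surjects onto the affine group of $\mathbb A_j$, and its abelian
normal subgroup $U$ acts by translations. We obtain a $\TT$-equivariant
homomorphism $U\to\kk^J$. Choose $t\in\TT$ with $t(B_j)\neq1$ and $t(B_l)=1$
for the other $l\in J$. The commutators of $t$ with the above one-parameter
group lie in $U$ and map onto the $j$-th coordinate axis. Hence $U\to\kk^J$ is
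surjective. The source is a sum of $|J|$ weight lines, each of which is a
simple or a trivial $\Z[\TT]$-module. The target is a sum of $|J|$ non-trivial
simple modules. The map is therefore bijective.

It follows that $U=[N,N]$, and that $\TT$ is the subgroup of $N$ fixing the
origin of every $\mathbb A_j$. Both subgroups are normalized by $G$. Since $U$
acts faithfully on $\bigsqcup_j\mathbb A_j$, conjugation by $G$ permutes the
coordinates of $U\simeq\kk^J$. On $\TT\simeq N/U$ it is the natural action.
\end{proof}

\end{document}
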